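\documentclass[preprint,pre,aps]{revtex4-1}
\usepackage{amssymb,amsmath}
\newcommand{\osc}{\operatorname{osc}}

\begin{document}

\title{Critical coupling lengths for the synchronization of bursting phases mediated by a diffusing substance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations show that bursting neurons coupled by a rapidly diffusing chemical lose their synchrony when the coupling length $1/\gamma$ is reduced. We locate this transition rigorously for the locked states of the phase description, on a ring of $N$ cells with random frequencies. For sinusoidal coupling there are two distinct thresholds. Phase order is lost at $\gamma\sim N^{-3/4}$, beyond which the order parameter of every stable locked state tends to zero. Frequency locking survives until $\gamma\sim N^{-1/2}$. Both crossover functions are obtained in closed form, for every coupling strength above the all-to-all locking threshold. For a general coupling function, as produced by periodic bursters, we construct a stable locked state that loses its order on the same scale $N^{-3/4}$. Its order parameter and frequency converge to functionals of a Riccati equation driven by white noise.
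\end{abstract}

\maketitle

\section{Introduction}

Clock cells, social amoebae and neurons can all communicate by releasing a chemical into the medium around them. Since the chemical is degraded as it spreads, its influence has a finite reach. Kuramoto showed that fast diffusion in one dimension leads to a coupling that decays as $e^{-\gamma\ell}$ with the distance $\ell$ \cite{kuramoto}. One would like to know how large the reach $1/\gamma$ must be for $N$ unequal cells to produce a common rhythm.

Viana et al.\ \cite{viana} studied this question numerically for rings of bursting Rulkov neurons, assigning a phase to each neuron. They found a transition in the order parameter, which moves to stronger coupling as $\gamma$ grows and then seems to disappear. The common bursting frequency was seen to increase with $\gamma$. Later work compared bursting networks with Kuramoto models \cite{ferrari}, simulated phase oscillators with fast and slow diffusion \cite{batista,haerter}, and analyzed identical maps with this coupling \cite{lyap}. To our knowledge, the position and shape of the transition for unequal cells have not been derived.

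Rigorous results exist at the two extremes. Mean-field theory applies when the coupling length is proportional to $N$ \cite{ermentrout,chiba}. For nearest neighbors, Strogatz and Mirollo expressed the locking probability through a Brownian bridge \cite{sm}, and Ikeda recently showed that locking and phase order can separate when the frequencies are correlated \cite{ikeda}. There are also approximate continuum theories. Linearization gives a phase variance proportional to $N^3/D^2$, where $D$ is the phase diffusivity \cite{hong}; putting $D\propto\gamma^{-2}$ suggests the exponent $3/4$. For coupling functions that are not odd, gradient expansions lead to a random Schr\"odinger operator \cite{ssk,blasius,moroney,cuerno}.

Here we treat the nonlinear lattice between these extremes, where the transition turns out to lie. The disorder is not assumed small, so neighboring phases differ by amounts of order one and cannot be expanded in gradients. We prove limit laws for the locking probability and the order parameter, with exact constants, and we exclude phase order in all stable locked states beyond the threshold for sinusoidal coupling. The results apply to weakly coupled periodic bursters. For the chaotic Rulkov map itself the phase description remains a modeling assumption.

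Section II introduces the phase model, and Section III collects the properties of the lattice that we need. Section IV solves the sinusoidal case. Section V deals with general coupling functions, and Section VI contains the conclusions.

\section{Bursting phases coupled by a diffusing substance}

We take unit lattice spacing and regard all sequences as $N$-periodic. The stationary concentration produced by sources $u_j$ is
\begin{equation}
(Ku)_j=\sum_{\ell\in\mathbb Z}K_\ell\,u_{j+\ell},\qquad K_\ell=\tanh(\gamma/2)\,e^{-\gamma|\ell|},\qquad \sum_\ell K_\ell=1 .
\end{equation}
In Ref.~\cite{viana} the term $\ell=0$ is omitted and the sum stops at half the ring. We keep these terms, of total weight $O(\gamma+e^{-\gamma N/2})$, so that $K$ is the exact Green function of the ring.

Consider slightly different cells with weak linear coupling,
\begin{equation}
\label{cells}
\dot{\mathbf X}_j=\mathbf F(\mathbf X_j)+\varsigma\left[\mathbf F_j(\mathbf X_j)+\varepsilon\,\mathbf A\,(K\mathbf X)_j\right].
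\end{equation}
Suppose that $\mathbf F$ has an exponentially stable cycle $\mathbf X_0(\theta)$ containing one burst, with phase response curve $\mathbf Y(\theta)$. Averaging gives, in the slow time $\varsigma t$,
\begin{equation}
\label{model}
\dot\theta_j=V_j(\theta)\equiv\omega_j+\varepsilon\sum_\ell K_\ell\,H(\theta_{j+\ell}-\theta_j).
\end{equation}
Here $\omega_j$ and $H(u)$ are the averages over $\theta$ of $\mathbf Y(\theta)\cdot\mathbf F_j(\mathbf X_0(\theta))$ and $\mathbf Y(\theta)\cdot\mathbf A\mathbf X_0(\theta+u)$. We take $H$ smooth. The choice $H=\sin$ is the nonlocal Kuramoto model of Ref.~\cite{viana}, with the attractive sign.

A {\it locked state} is a solution $\theta_j+\Omega t$ with constant $\theta_j$. It is {\it stable} if its Jacobian has a simple zero eigenvalue and all other eigenvalues have negative real parts. Its order parameter is
\begin{equation}
R=\Big|\frac1N\sum_{j=1}^N e^{i\theta_j}\Big| .
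\end{equation}
By the averaging theorem \cite{hi}, for given $N$ and small enough $\varsigma$, a stable locked state yields a stable periodic orbit of Eq.~(\ref{cells}), whose phase lags tend to those of the locked state as $\varsigma\to0$. Thus $R$ measures the coincidence of the burst onsets. From now on we work with Eq.~(\ref{model}).

\section{One-dimensional lattices with random frequencies}

The $\omega_j$ are independent and identically distributed, with mean zero, variance $\sigma^2>0$, and $w=\operatorname{ess\,sup}|\omega|<\infty$. Brackets denote averages over their distribution. We let $N\to\infty$ with $\varepsilon$, $H$ and this distribution fixed, while $\gamma$ depends on $N$. The letters $c,C$ denote positive constants independent of $N$, and all error terms are uniform over the sites.

Let $\nabla^2u_j=u_{j+1}-2u_j+u_{j-1}$ and $\kappa=2\cosh\gamma-2\simeq\gamma^2$. Direct substitution gives
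\begin{equation}
\label{green}
\nabla^2K=\kappa\,(K-1),\qquad \sum_\ell \ell^2K_\ell=2/\kappa .
\end{equation}

We also need to know that every neighborhood samples the frequencies well. Assume $\gamma=O(N^{-1/2})$ and put $\delta=[(\gamma+1/N)\ln N]^{1/2}$. The empirical distribution function of $m$ independent samples deviates from the true one by more than $x$ with probability at most $2e^{-2mx^2}$ \cite{massart}. Apply this with $x^2=2\ln N/m$ to the $N^2$ arcs of the ring, and integrate by parts. With probability at least $1-2N^{-2}$, every run of $m$ consecutive integers and every $f\in C^1[-w,w]$ then satisfy
\begin{equation}
\label{sample}
\Big|\sum_k\big[f(\omega_k)-\langle f\rangle\big]\Big|\le C\|f\|_{C^1}\sqrt{\ln N}\Big(\sqrt m+\frac m{\sqrt N}\Big)\le C\|f\|_{C^1}\frac{\delta}{\gamma}(1+\gamma m).
\end{equation}
We work on this event throughout.

Suppose that $\|f_\ell\|_{C^1}+\gamma^{-1}\|f_{\ell+1}-f_\ell\|_{C^1}\le S(1+\gamma|\ell|)^2$. Summation by parts in $\ell$ gives
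\begin{equation}
\label{average}
\Big|\sum_\ell K_\ell\big[f_\ell(\omega_{j+\ell})-\langle f_\ell\rangle\big]\Big|\le CS\delta .
\end{equation}
By Eq.~(\ref{green}), the same holds with $(K_{\ell-1}-K_\ell)/\gamma$ in place of $K_\ell$. Since Eq.~(\ref{sample}) holds for all $f$ at once, the functions $f_\ell$ may depend on the realization; the bracket averages only their argument.

\section{Synchronization with sinusoidal coupling}

Let $H=\sin$, and define
\begin{equation}
h(r)=\Big\langle\big(1-\omega^2/\varepsilon^2r^2\big)_+^{1/2}\Big\rangle,\qquad g(r,I)=h(r)-r-\frac{I^2}{r^3}.
\end{equation}
The all-to-all locking threshold is $\varepsilon_0=\inf_{u>w}u/\langle(1-\omega^2/u^2)^{1/2}\rangle$, which equals $4w/\pi$ for a uniform distribution \cite{ermentrout}. We fix any $\varepsilon>\varepsilon_0$. This is the condition for the {\it critical current} $I_c$, defined by
\begin{equation}
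\label{Ic}
I_c^2=\max_{r\ge w/\varepsilon}r^3\,[h(r)-r],
\end{equation}
to be positive.

On $r\ge w/\varepsilon$ the function $g$ is strictly concave in $r$, and it is negative at $r=1$. For $|I|\le I_c$ it has a largest zero $r_+(I)$, which is continuous and nonincreasing in $|I|$. If $|I|<I_c$, then $g>0$ just below $r_+(I)$. We put $r_+(I)=r_+(I_c)$ for $|I|>I_c$, and write $r_*=r_+(0)$ for the all-to-all order parameter.

The following three statements are proved in this Section.

{\it (i) If $\gamma N^{1/2}\to\lambda\in[0,\infty]$, the probability that a locked state exists and the probability that a stable one exists both tend to}
\begin{equation}
\label{kuiper}
Q\Big(\frac{2\varepsilon I_c}{\sigma\lambda}\Big),\qquad Q(x)=1-2\sum_{m\ge1}(4m^2x^2-1)e^{-2m^2x^2},
\end{equation}
{\it where $Q(0)=0$ and $Q(\infty)=1$.}

{\it (ii) If $\gamma N^{3/4}\to a<\infty$, then with probability tending to one there is a stable locked state, whose order parameter obeys}
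\begin{equation}
\label{cross}
\langle R^2\rangle\to r_*^2\int_0^1\exp\Big[-\frac{A^2x^2(1-x)^2}{24}\Big]dx,\qquad A=\frac{a^2\sigma}{\varepsilon r_*^2}.
\end{equation}

{\it (iii) If $\gamma N^{3/4}\to\infty$, the largest $R$ among all stable locked states (zero if there are none) tends to zero in probability.}

The case $\lambda=\infty$ follows from the flux argument of Ref.~\cite{sm}. A locked state rotates at the sample mean $\bar\omega$. Put $\nu_j=(\omega_j-\bar\omega)/\varepsilon$ and define $B_N$, with linear interpolation, by
\begin{equation}
\sum_{k=1}^j\nu_k=\frac{\sigma\sqrt N}{\varepsilon}B_N(j/N).
\end{equation}
By Donsker's theorem $B_N$ converges in distribution to a Brownian bridge $B$. Its range $\osc B=\max B-\min B$ has the distribution function $Q$ \cite{kuiper}. When Eq.~(\ref{model}) is summed over an arc the internal terms cancel, leaving $|\sum\nu_k|\le2\sum_{\ell\ge1}\ell K_\ell=1/\sinh\gamma$. Locking therefore requires $\osc B_N\le\varepsilon/(\sigma\gamma\sqrt N)$, whose probability vanishes if $\lambda=\infty$. Passing to subsequences, we may assume $\gamma=O(N^{-1/2})$ from now on.

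\subsection{Local field and current}

We use the local order parameter \cite{kb} $Z_j=(Ke^{i\theta})_j=r_je^{i\phi_j}$, for which $R=|N^{-1}\sum_jZ_j|$. Let $\alpha_j=\theta_j-\phi_j$ and $\beta_j=\phi_{j+1}-\phi_j$. The locking condition is $r_j\sin\alpha_j=\nu_j$, and Eq.~(\ref{green}) reads
\begin{equation}
\label{polar}
r_{j+1}e^{i\beta_j}+r_{j-1}e^{-i\beta_{j-1}}-(2+\kappa)r_j+\kappa e^{i\alpha_j}=0 .
\end{equation}
The imaginary part, multiplied by $r_j$, can be summed exactly:
\begin{equation}
\label{current}
r_jr_{j+1}\sin\beta_j=\sqrt\kappa\,I_j,\qquad I_j=I_0-\Lambda B_N(j/N),\qquad \Lambda=\frac{\sigma\sqrt{\kappa N}}{\varepsilon}.
\end{equation}
The frequencies thus fix the current $I_j$ up to one constant. The real part involves the function
\begin{equation}
\label{G}
G_j(r)=\sqrt{r_{j+1}^2-\frac{\kappa I_j^2}{r_j^2}}+\sqrt{r_{j-1}^2-\frac{\kappa I_{j-1}^2}{r_j^2}}+\kappa\sqrt{1-\frac{\nu_j^2}{r_j^2}}-(2+\kappa)r_j .
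\end{equation}
Given a positive solution of $G=0$, define $\alpha_j,\beta_j\in[-\pi/2,\pi/2]$ by their sines. This yields a locked state whenever
\begin{equation}
\label{close}
\sum_{j=1}^N\beta_j\in2\pi\mathbb Z .
\end{equation}

Each square root in Eq.~(\ref{G}) is nondecreasing and concave in $r$. Indeed, $\sqrt{y^2-u^2}$ is concave on $y\ge u\ge0$ and decreasing in $u$, while $1/r_j$ is convex. Hence, with $M(r)=-\partial G/\partial r$,
\begin{equation}
\label{concave}
M(r)\,(r-s)\ge G(s)-G(r)
\end{equation}
componentwise. The matrix $M$ is symmetric, and its only nonzero off-diagonal entries are $M_{j,j+1}=M_{j+1,j}=-1/\cos\beta_j$.

We call a profile {\it regular} if $w/\varepsilon-o(1)\le r_j\le1$, $|r_{j+1}-r_j|\le C\gamma$ and $|I_j|\le C$. Every locked state is regular. To see this, note that $|Z_{j+1}-Z_j|\le2K_0\le\gamma$ and $r_j\ge|\nu_j|$. By Eq.~(\ref{sample}), each run of $\gamma^{-1/2}$ sites contains one with $|\nu_j|=w/\varepsilon-o(1)$. The lower bound on $r$ follows, and then $\beta_j=O(\gamma)$ and $I_j=O(1)$. The real part of Eq.~(\ref{polar}) now gives $G(r)\ge0$, with equality if all $\cos\alpha_j\ge0$.

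If $I$ is bounded and $r$ is bounded away from zero with increments $o(1)$, then
\begin{equation}
\label{expand}
G_j(r)=\nabla^2r_j+\kappa\Big[\big(1-\nu_j^2/r_j^2\big)^{1/2}-r_j-I_j^2/r_j^3+o(1)\Big].
\end{equation}
Take a regular profile with $G\ge0$ and sum over a run of $m\ge1/\gamma$ sites. The Laplacian telescopes to $O(\gamma)$. On blocks of $\gamma^{-1/2}$ sites $r$ is constant up to $o(1)$, so Eq.~(\ref{sample}) and uniform continuity replace the square root by $h(r)$. We obtain
\begin{equation}
\label{window}
\frac1m\sum_k g(r_k,I_k)\ge-\frac{C}{\gamma m}-o(1).
\end{equation}
For fixed $\gamma m$ the current varies by $o(1)$ along the run, again by Eq.~(\ref{sample}). Moreover $g(r,I)\le I_c^2-I^2$ if $|I|\ge I_c$ and $w/\varepsilon\le r\le1$. Taking first $\gamma m$ fixed but arbitrarily large, and then $m$ a large multiple of $N$, we find
\begin{equation}
\label{necessary}
\max_j|I_j|\le I_c+o(1),\qquad \frac1N\sum_jg(r_j,I_j)\ge-o(1).
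\end{equation}
The first bound is analogous to the critical current of a superconducting wire \cite{langer}.

\subsection{Stability and amplitude of the field}

Equation (\ref{model}) is now a gradient flow. Up to a linear term and a positive factor, its potential is $-\frac12\sum_{j,\ell}K_\ell\cos(\theta_{j+\ell}-\theta_j)$. By Eq.~(\ref{green}) this equals $\kappa^{-1}\min_Z\mathcal E$, where
\begin{equation}
\mathcal E=\sum_j\Big[(1+\kappa/2)r_j^2-r_jr_{j+1}\cos\beta_j-\kappa r_j\cos\alpha_j\Big]
\end{equation}
is a strictly convex quadratic function of $Z$. A locked state is therefore stable exactly when the Hessian of $\mathcal E$ in $(r,\alpha,\beta)$ is positive definite on the hyperplane of variations that preserve $\sum\beta_j$.

Varying a single $\alpha_j$ shows that stability requires $\cos\alpha_j>0$, and hence $G(r)=0$. The $(\alpha,\beta)$ block of the Hessian is then diagonal and positive, and its Schur complement is $M$. Since there is only one constraint, {\it the matrix $M$ of a stable state has at most one negative eigenvalue.} Conversely, a locked state with all $\cos\alpha_j,\cos\beta_j>0$ and positive definite $M$ is stable.

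We next construct comparison profiles. For $\varrho$ in a compact subset of $(w/\varepsilon,1)$, let
\begin{equation}
s=\varrho+Ke,\qquad e_k=(1-\nu_k^2/\varrho^2)^{1/2}-h(\varrho).
\end{equation}
Equation (\ref{average}) gives $Ke=o(1)$, and $\nabla^2s=\kappa(Ke-e)$ cancels the disorder in Eq.~(\ref{expand}). Thus
\begin{equation}
\label{sub}
s_j=\varrho+o(1),\qquad G_j(s)=\kappa\,[g(\varrho,I_j)+o(1)].
\end{equation}

Suppose that $\gamma N\to\infty$. We claim that all regular solutions of $G=0$ for which $M$ has at most one negative eigenvalue satisfy, uniformly,
\begin{equation}
\label{amplitude}
\frac1N\sum_j|r_j-r_+(I_j)|\to0 .
\end{equation}

Fix $\eta>0$ and cut the ring into windows of $m\simeq n/\gamma$ sites, with $n$ fixed. Consider a window whose nearly constant current satisfies $|I|\le I_c-\eta$. Choose $\varrho\ge r_+(I)-\eta$ with $g(\varrho,I)\ge2c_\eta>0$, and let $u=(s-r)_+$. Equations (\ref{concave}) and (\ref{sub}), with the signs of the off-diagonal entries, give $(Mu)_j\le-\kappa c_\eta$ at the sites of the window where $u_j>0$. Let $\psi$ be a single sine arch vanishing at the ends of the window, and zero outside. Then
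\begin{align}
(\psi u)^TM(\psi u)&=\sum_j\psi_j^2u_j(Mu)_j+\sum_j\frac{u_ju_{j+1}}{\cos\beta_j}(\psi_{j+1}-\psi_j)^2\nonumber\\
&\le-\kappa c_\eta\sum_j\psi_j^2u_j+C/m .
\end{align}
If $u_j>\eta$ at more than $\eta m$ sites, the last sum exceeds $c'_\eta m$. The form is then negative for large $n$, because $\kappa m^2\simeq n^2$. Vectors from different windows are $M$-orthogonal, so this happens in at most one window.

Since $\eta$ is arbitrary and Eq.~(\ref{necessary}) holds, any limit of the empirical distributions of $(r_j,I_j)$ is carried by $\{|I|<I_c,\ r\ge r_+(I)\}\cup\{|I|=I_c,\ r\ge w/\varepsilon\}$. On this set $g\le0$, with equality only if $r=r_+(I)$. But the mean of $g$ is nonnegative by Eq.~(\ref{necessary}). This proves Eq.~(\ref{amplitude}).

\subsection{Locking probability}

By Eqs.~(\ref{current}) and (\ref{necessary}), locking requires
\begin{equation}
\label{criterion}
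\Lambda\,\osc B_N\le2I_c+o(1).
\end{equation}
For the converse we use a monotone iteration of the kind applied to radial power networks \cite{power}.

Suppose that $\max_j|I_j|\le I_c-\eta$, and pick $\varrho$ with $g(\varrho,I_c-\eta)>0$. Then $G(s)>0$, while $G(1,\dots,1)\le0$. The order-preserving map $r\mapsto r+G(r)/(2+\kappa)$ therefore has a fixed point with $s\le r\le1$. At any such point Eq.~(\ref{concave}) gives $M(r-s)>0$. By the Perron--Frobenius theorem, $M$ is positive definite and $M^{-1}$ has nonnegative entries.

Applying Eq.~(\ref{concave}) to two fixed points shows that each dominates the other. The fixed point is thus unique, and hence continuous in $I_0$. It is also regular, since $|\nabla^2r|\le C\kappa$ and $0\le r\le1$ imply $|r_{j+1}-r_j|\le C\gamma$. It remains to satisfy Eq.~(\ref{close}).

Let $0<\lambda<\infty$ and $\Lambda\osc B_N\le2I_c-4\eta$. Then $I_0$ can range over an interval of length $2\eta$. By Eq.~(\ref{amplitude}),
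\begin{equation}
\sum_j\beta_j=\sqrt\kappa\sum_j\frac{I_j}{r_+(I_j)^2}+o(\gamma N).
\end{equation}
The function $I/r_+(I)^2$ increases at least as fast as $I$. The sum therefore changes continuously by at least $\eta\gamma N\to\infty$, and it crosses a multiple of $2\pi$.

If $\lambda=0$, let $I_0$ run from $\Lambda\min B_N$ to $\Lambda\max B_N$. All currents are $o(1)$ in probability, and $\sum\beta_j$ passes through zero.

In both cases we obtain a stable locked state. Since $\Lambda\to\sigma\lambda/\varepsilon$ and $Q$ is continuous, statement (i) follows.

The current $I_c$ increases with $\varepsilon$, from $0$ at $\varepsilon_0$ to $3\sqrt3/16$ at infinity. Equation (\ref{kuiper}) is therefore the distribution function of a random critical coupling $\varepsilon_c$, given by
\begin{equation}
2\,\varepsilon_c\,I_c(\varepsilon_c)=\sigma\lambda\,\osc B .
\end{equation}
This coupling starts from $\varepsilon_0$ and grows without bound with $\gamma\sqrt N$.

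\subsection{Order parameter}

Let $\gamma N^{3/4}\to a<\infty$, and take the state just constructed with $\sum\beta_j=0$. Now $\varrho$ can be chosen arbitrarily close to $r_*$, so $r_j\ge r_*-o(1)$. Equation (\ref{necessary}) then gives $N^{-1}\sum|r_j-r_*|\to0$, without any condition on $\gamma N$. Summing Eq.~(\ref{current}) and using $N\sqrt\kappa\,\Lambda\to a^2\sigma/\varepsilon$, we get the convergence in distribution
\begin{equation}
\label{law}
R\Rightarrow r_*\Big|\int_0^1e^{i\Phi(x)}dx\Big|,\qquad \Phi'(x)=A\Big[\int_0^1B-B(x)\Big].
\end{equation}
An increment of $\Phi$ over a distance $x$ is the integral against $dB$ of a tent function of height $Ax(1-x)$. It is thus a centered Gaussian of variance $A^2x^2(1-x)^2/12$. Averaging $R^2$ proves statement (ii).

Now let $\gamma N^{3/4}\to\infty$, so that $N\sqrt\kappa\,\Lambda\to\infty$, and take any stable locked state. Write $I_j=\Lambda[y-B_N(j/N)]$, with $y$ arbitrary. By Skorokhod's representation we may suppose that $B_N\to B$ uniformly.

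Cut the ring into finitely many arcs on which $B$ oscillates by less than $\eta^2$. Discard those on which $|y-B|\le\eta$ somewhere. Their relative length tends to zero with $\eta$, uniformly in $y$, because the occupation measure of $B$ has no atoms.

On a remaining arc $I_j=\bar I\,[1+O(\eta)]$, with $|\bar I|\ge\Lambda\eta/2$. We sum the identity
\[
e^{i\phi_{j+1}}-e^{i\phi_j}=i\sqrt\kappa\,I_j\,r_j^{-3}Z_j\,[1+o(1)]
\]
over this arc and obtain
\begin{equation}
\Big|\frac1N\sum_j\frac{I_j}{\bar I}\,r_j^{-3}Z_j\Big|\le\frac{4}{\eta N\sqrt\kappa\,\Lambda}+o(1)\to0 .
\end{equation}
By Eq.~(\ref{amplitude}) and the uniform continuity of $r_+$, the factor multiplying $Z_j$ may be replaced by the constant $r_+(\bar I)^{-3}\ge1$. The error, summed over all arcs, vanishes as $N\to\infty$ and then $\eta\to0$. Hence $N^{-1}\sum Z_j\to0$, which is statement (iii).

\section{Bursting synchronization with general coupling functions}

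The function $H$ of a burster need not be sinusoidal or odd, and in general there is no conserved current. We assume only that the infinite all-to-all network has a locked state with attracting interactions. Precisely, there are a constant $\Omega_0$ and a smooth function $\chi$ such that, for all $\omega,\omega'\in[-w,w]$,
\begin{equation}
\label{mf}
\omega+\varepsilon\big\langle H(\chi(\omega')-\chi(\omega))\big\rangle=\Omega_0,\qquad H'(\chi(\omega')-\chi(\omega))>0 .
\end{equation}
The bracket acts on $\omega'$. If $H'(0)>0$, this holds for all large $\varepsilon$, by the implicit function theorem at $1/\varepsilon=0$, $\chi=0$. The all-to-all order parameter is $r_*=|\langle e^{i\chi}\rangle|$.

\subsection{Effective equation}

Define
\begin{align}
d_n(\omega)&=\varepsilon\big\langle H^{(n)}(\chi(\omega')-\chi(\omega))\big\rangle\qquad(n=1,2),\nonumber\\
(Pf)(\omega)&=\varepsilon\big\langle H'(\chi(\omega')-\chi(\omega))f(\omega')\big\rangle/d_1(\omega),\\
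\xi_k(\omega)&=\big[\omega-\Omega_0+\varepsilon H(\chi(\omega_k)-\chi(\omega))\big]/d_1(\omega).\nonumber
\end{align}
The Markov operator $P$ has a smooth positive kernel. By Doeblin's theorem it has an invariant average $\Pi$, and $P^nf\to\Pi f$ geometrically in $C^1$. Put
\begin{equation}
\zeta_k=\Pi\xi_k,\qquad \sigma_*^2=\langle\zeta_k^2\rangle,\qquad b=\Pi(d_2/d_1),\qquad \tau=\Pi(1/d_1).
\end{equation}
By Eq.~(\ref{mf}), $\xi_k(\omega)$ and $\zeta_k$ have mean zero. Since $\chi'=1/d_1>0$, the variable $\zeta_k$ increases strictly with $\omega_k$, so $\sigma_*>0$.

For a continuous path $W$ on $[0,1]$ with $W(0)=0$, consider the Riccati problem
\begin{equation}
\label{riccati}
p(x)-p(0)+b\int_0^xp^2+W(x)=Ex,\qquad p(1)=p(0),\qquad\int_0^1p=0 .
\end{equation}
It has a unique solution $(p,E)$, continuous in $W$ for the uniform norm. This is immediate for $b=0$. For $b\ne0$ we apply to $q=bp$ the theorem that $q\mapsto q'+q^2-\int q^2$ is a real analytic isomorphism between the zero-mean subspaces of $L^2$ and $H^{-1}$ on the circle \cite{kappeler}. Equation (\ref{riccati}) then turns continuity in $L^2$ into continuity in the uniform norm. The same map was used for white noise in Ref.~\cite{mckean}.

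We shall prove the following statement.

{\it (iv) Let $\gamma N\to\infty$ and $\gamma N^{3/4}\to a<\infty$. With probability tending to one, Eq.~(\ref{model}) has a stable locked state, for which}
\begin{equation}
\label{general}
R\Rightarrow r_*\,\rho_A,\qquad \gamma^2N^2(\Omega-\Omega_0)\Rightarrow\frac E\tau,\qquad \rho_A=\Big|\int_0^1e^{i\Phi(x)}dx\Big| .
\end{equation}
{\it Here $\Phi'=p$, and $(p,E)$ solves Eq.~(\ref{riccati}) with $W=AW_1$, where $W_1$ is a standard Brownian motion and $A=a^2\sigma_*$. In probability, $\rho_A\to1$ as $A\to0$ and $\rho_A\to0$ as $A\to\infty$.}

For $H=\sin$ one finds $b=0$ and $\sigma_*=\sigma/(\varepsilon r_*^2)$, in agreement with Eq.~(\ref{law}).

The small parameter of the proof is $\mu=1/(N\sqrt\kappa)\simeq1/(\gamma N)$. We shall use repeatedly that $\delta=o(\mu)$, which holds because $\delta^2/\mu^2=O(N^{-1/4}\ln N)$.

\subsection{An approximately locked state}

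Let $W_N$ interpolate the values $W_N(j/N)=\kappa N\sum_{k=1}^j\zeta_k$, so that $W_N\Rightarrow AW_1$. Let $(p,E)$ solve Eq.~(\ref{riccati}) for $W_N$. Outside an event of arbitrarily small probability, $W_N$ stays in a compact set of paths. We may thus assume that $E$ is bounded and that $p$ is bounded and equicontinuous.

Put $p_j=p(j/N)$, and let $\bar p=o(1)$ be the mean of these values. Define the periodic sequence $\Theta$ by $\Theta_0=0$ and $\Theta_{j+1}-\Theta_j=(p_j-\bar p)/N$. Equation (\ref{riccati}) gives $\nabla^2\Theta_j/\kappa=-\zeta_j+\mu^2[E-bp_j^2+o(1)]$. Applying $K$ and using Eq.~(\ref{green}), we find
\begin{equation}
\label{slow}
(K\Theta-\Theta)_j=-(K\zeta)_j+\mu^2(E-bp_j^2)+o(\mu^2).
\end{equation}

The remaining dependence on the frequencies is removed by a corrector, as in homogenization theory:
\begin{equation}
\Xi_k=\xi_k-\zeta_k+\mu^2\Big[p_k^2\Big(\frac{d_2}{d_1}-b\Big)+E\Big(1-\frac1{\tau d_1}\Big)\Big],\qquad f=\sum_{n\ge0}(KP)^nK\Xi .
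\end{equation}
Here $K$ acts on the site and $P$ on $\omega$. Since $\Pi\,\Xi_k=0$, the series converges geometrically, and $(KP-1)f=-K\Xi$. Apply both versions of Eq.~(\ref{average}) to $\xi_k(\omega)$ and its $\omega$-derivative. This bounds $K\Xi$ and its increments, and gives
\begin{equation}
\|f_j\|_{C^1}+\gamma^{-1}\|f_{j+1}-f_j\|_{C^1}=O(\delta+\mu^2)=o(\mu).
\end{equation}

The trial state is $\theta^0_j=\chi(\omega_j)+u_j$, with $u_j=\Theta_j+f_j(\omega_j)$. We expand $[V_j(\theta^0)-\Omega_0]/d_1$ in the differences $u_{j+\ell}-u_j$, which are bounded by $C\mu(1+\gamma|\ell|)$. All functions of $\omega$ are evaluated at $\omega_j$.

The term of order zero is exactly $(K\xi)_j$. By Eq.~(\ref{average}) with $S=O(\mu)$, the linear term is
\[
(K\Theta-\Theta)_j+(KPf-f)_j+O(\delta\mu).
\]
In the quadratic term, equicontinuity lets us replace $u_{j+\ell}-u_j$ by $p_j\ell/N$. Equations (\ref{green}) and (\ref{average}) then give $\mu^2p_j^2d_2/d_1+o(\mu^2)$. The remainder is $O(\mu^3)$. Adding these terms and using Eq.~(\ref{slow}), we arrive at
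\begin{equation}
\label{residual}
V_j(\theta^0)=\Omega_0+\mu^2E/\tau+o(\mu^2)\qquad\text{for all }j .
\end{equation}

\subsection{Existence and stability}

On periodic sequences modulo constants we use the norm
\begin{equation}
\|v\|=\sup_{j,\ell}\frac{|v_{j+\ell}-v_j|}{\mu(1+\gamma|\ell|)},
\end{equation}
which satisfies $\osc v\le C\|v\|$. Let $L$ be the Jacobian of $V$ at any state $\chi(\omega_j)+u_j$ with $\|u\|\le C$. We first prove that
\begin{equation}
\label{inverse}
\|v\|\le C\mu^{-2}\osc(Lv).
\end{equation}

Write $(Lv)_j=\sum_\ell a_{j\ell}(v_{j+\ell}-v_j)$. By Eq.~(\ref{mf}), $cK_\ell\le a_{j\ell}\le CK_\ell$ for $|\ell|\le c_0N$, if $c_0$ is small. Define $L^+$, with rates $a^+_{j\ell}$, by replacing $a_{j\ell}$ with $K_\ell$ for $|\ell|>c_0N$. Then $\|L-L^+\|_\infty\le Ce^{-c/\mu}$. Equation (\ref{average}) and the symmetry of $K$ bound the drift:
\begin{equation}
\label{drift}
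\Big|\sum_\ell a^+_{j\ell}\,\ell/N\Big|\le C\mu(\delta+\mu)\le C\mu^2 .
\end{equation}

As a barrier we take $\psi(x)=\cosh(\Gamma/2)-\cosh[\Gamma(x-\frac12)]$. By Taylor's formula and Eqs.~(\ref{green}) and (\ref{drift}), for $x=j/N\in[0,1]$,
\[
\sum_\ell a^+_{j\ell}\,[\psi(x+\ell/N)-\psi(x)]\le\mu^2(C\Gamma-c\Gamma^2)\cosh[\Gamma(x-\tfrac12)]+O(\mu^3).
\]
This is at most $-\mu^2$ for a large fixed $\Gamma$. Now let $\psi_j$ be the periodic extension of $\psi(j/N)$, $0\le j\le N$. At $n$ sites outside this interval the extension changes the value by at most $C(n/N)e^{\Gamma n/N}$. Therefore
\begin{equation}
(L^+\psi)_j\le-\mu^2+C\mu\,e^{-\gamma|j|},\qquad |j|\le N/2 .
\end{equation}

Put $t=\mu^{-2}\max_k|(L^+v)_k|$ and $z=v-t\psi$. Let $z$ attain its maximum at $j$, with $|j|\le N/2$. Since $K_{k-j}\ge e^{-\gamma|j|}K_k$,
\[
-Ct\mu\,e^{-\gamma|j|}\le(L^+z)_j\le-c\,e^{-\gamma|j|}\,[z_j-(Kz)_0].
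\]
Hence $\max z\le(Kz)_0+Ct\mu$. Using $0\le\psi_k\le C|k|/N$, we get $v_k-(Kv)_0\le Ct\mu(1+\gamma|k|)$.

The same holds for $-v$ and for any choice of origin, so $\|v\|\le Ct$. The sequence $L^+v$ is nonpositive at a maximum of $v$ and nonnegative at a minimum, so $\max|L^+v|\le\osc(L^+v)$. Absorbing the exponentially small difference $L-L^+$ proves Eq.~(\ref{inverse}). In particular, $L$ is invertible modulo constants.

Now write $V(\theta^0+v)=V(\theta^0)+Lv+\mathcal N(v)$. Taylor's formula gives
\[
|\mathcal N_j(v)-\mathcal N_j(v')|\le C\mu^2\,(\|v\|+\|v'\|)\,\|v-v'\| .
\]
By Eqs.~(\ref{residual}) and (\ref{inverse}), the map $v\mapsto-L^{-1}[V(\theta^0)+\mathcal N(v)]$, taken modulo constants, is a contraction of a ball of radius $o(1)$. At its fixed point all $V_j$ equal one number $\Omega$, so $\theta=\theta^0+v$ is locked.

Evaluating $V_j$ at a maximum and a minimum of $v$ gives $\Omega=\Omega_0+\mu^2E/\tau+o(\mu^2)$. Up to a constant, $\theta_j=\chi(\omega_j)+\int_0^{j/N}p+o(1)$. Equation (\ref{sample}), applied on short macroscopic arcs, replaces $e^{i\chi(\omega_j)}$ by its mean in $R$. The continuity of the solution of Eq.~(\ref{riccati}) now yields the limits (\ref{general}).

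To prove stability, take $L$ at the locked state, and let $z$ be one of its eigenvalues modulo constants. Equation (\ref{inverse}), applied to the real and imaginary parts of an eigenvector, gives $|z|\ge c\mu^2$. Let $D$ be a constant exceeding all the sums $\sum_\ell a^+_{j\ell}$. Then $|z+D|\le\|L+D\|_\infty\le D+Ce^{-c/\mu}$, and squaring gives
\begin{equation}
2D\operatorname{Re}z\le Ce^{-c/\mu}-c\mu^4<0 .
\end{equation}

\subsection{Limiting cases and bursting frequency}

As $A\to0$, continuity gives $\rho_A\to1$. If $b=0$, then $\Phi$ is $A$ times a function whose derivative is nonzero almost everywhere. The Riemann--Lebesgue lemma then gives $\rho_A\to0$ as $A\to\infty$.

For $b\ne0$, put $T=|bA|^{2/3}$, $y=Tx$ and $q=bp/T$. Equation (\ref{riccati}) becomes $q'+q^2+\widetilde W'=bE/T^2$ on a circle of length $T$, with $\widetilde W$ a standard Brownian motion. Integrating against $F^2$ and completing the square gives
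\begin{equation}
\label{rayleigh}
\frac{bE}{T^2}=\max_{\int F^2=1}\Big[\int F^2\,d\widetilde W-\int F'^2\Big],
\end{equation}
with equality at $F\propto e^{b\Phi}$. Disjoint translates of one bump function yield $\lfloor T\rfloor$ independent, identically distributed Gaussian values. Hence $q_0^2\equiv bE/T^2\to\infty$ in probability as $A\to\infty$.

On all but a vanishing fraction of the unit intervals $[n,n+1]$, the path $\widetilde W$ varies by less than $\sqrt{q_0}$. On such an interval $Y=[q+\widetilde W-\widetilde W(n)]/q_0$ obeys
\[
Y'=q_0\big\{1-[Y+O(q_0^{-1/2})]^2\big\}.
\]
In each of the three regions where $\big||Y|-1\big|\ge\eta$, the derivative has a fixed sign and modulus at least $c_\eta q_0(1+Y^2)$. Each region is therefore visited at most once, over a length at most $\pi/(c_\eta q_0)$.

The rest consists of at most four intervals, on which $d\Phi/dy=\pm(q_0/b)[1+O(\eta)]$. On these $\int e^{i\Phi}dy=O(\eta)+O(1/q_0)$. Averaging over the unit intervals gives $\rho_A\to0$, which completes the proof of statement (iv).

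Finally, for $a>0$ we have $\sqrt N(\Omega-\Omega_0)\Rightarrow(\sigma_*/\tau)E/A$. In the original variables, and for $b>0$, Eq.~(\ref{rayleigh}) reads
\begin{equation}
\frac EA=\max_{\int_0^1F^2=1}\Big[\int_0^1F^2\,dW_1-\frac1{bA}\int_0^1F'^2\Big].
\end{equation}
This increases with $A$ for each path. The common frequency thus rises as the coupling becomes more local when $b>0$. By symmetry it falls when $b<0$.

\section{Conclusions}

For phase oscillators coupled by a rapidly diffusing substance, the passage from global to local behavior takes place at coupling lengths much longer than the cell spacing and much shorter than the ring. With sinusoidal coupling above the all-to-all locking threshold there are three regimes. For $\gamma\ll N^{-3/4}$ a stable locked state has the all-to-all order parameter. For $N^{-3/4}\ll\gamma\ll N^{-1/2}$ the cells can still share one frequency, but no stable locked state has a macroscopic order parameter. For $\gamma\gg N^{-1/2}$ there is no locked state. Equations (\ref{cross}) and (\ref{kuiper}) describe the two crossovers exactly.

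The scale $N^{-3/4}$ also governs the stable state constructed for any coupling function satisfying Eq.~(\ref{mf}). The cell dynamics enters the limit law of its order parameter only through $r_*$, $\sigma_*$ and $b$. The growth of the critical coupling with $\gamma$ and, for $b>0$, the growth of the common frequency agree with the trends reported for Rulkov neurons \cite{viana}.

We have not proved a phase reduction for chaotic bursters. Nor have we described unlocked trajectories or basins of attraction, and statement (iii) is established only for sinusoidal coupling. For the Rulkov lattice the theory suggests a test: order parameter curves for increasing $N$, at fixed coupling strength, should collapse when plotted against $\gamma N^{3/4}$.

\end{document}
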